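\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\R{\mathbb{R}}\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\C{\mathcal{C}}\def\X{\mathcal{X}}
\def\<{\langle}\def\>{\rangle}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\centerline{\Large\bf Identification of Diffusions with Measurable}
\medskip
\centerline{\Large\bf Coefficients from One Flow of Marginals}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the coefficients of a uniformly elliptic diffusion on $\R^d$ are determined by the marginal distributions issued from a single generic initial measure, observed for an arbitrarily short time. The diffusion matrix, the drift and the growth rate need only be measurable, and they are identified almost everywhere among all locally bounded Borel coefficients. Genericity holds both in the sense of category and in the sense of probability. This answers a question of Yu and Li (2026), whose theorem requires more than $d^2$ derivatives of the coefficients. A necessary and sufficient condition is also given for degenerate diffusions with smooth coefficients.
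\end{abstract}

\section{Introduction}

Let $M(\R^d)$ be the set of finite Borel measures on $\R^d$, $d\ge1$, with the weak topology, and let $\<f,\mu\>$ stand for the integral of $f$ with respect to $\mu$. By a {\it triple} $(a,b,c)$ we mean three locally bounded Borel functions on $\R^d$ with values in the symmetric $d\times d$ matrices, in $\R^d$ and in $\R$, respectively. A triple defines the operator
\begin{equation}\label{1.1}
Lf=\frac12\sum_{i,j=1}^d a_{ij}\partial_i\partial_jf+\sum_{i=1}^d b_i\partial_if+cf.
\end{equation}
Except in section 5, we fix a triple for which there are constants $\delta>0$ and $K>0$ such that
\begin{equation}\label{1.2}
\delta I\le a(x)\le\delta^{-1}I,\qquad |b(x)|\le K(1+|x|),\qquad |c(x)|\le K,\qquad x\in\R^d.
\end{equation}
By Krylov (1973) and Girsanov's theorem, there is a continuous strong Markov process $(X_t,\P_x)$, with $\P_x$ Borel in $x$, which solves the martingale problem with diffusion matrix $a$ and drift $b$. It need not be unique; see Nadirashvili (1997). We choose any such process and put
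\begin{equation}\label{1.3}
P_tf(x)=\E_x\bigg[f(X_t)\exp\bigg\{\int_0^tc(X_s)ds\bigg\}\bigg].
\end{equation}
For $\mu\in M(\R^d)$ the measures $\mu_t=\mu P_t$ satisfy
\begin{equation}\label{1.4}
\<\phi,\mu_t\>=\<\phi,\mu\>+\int_0^t\<L\phi,\mu_s\>ds,\qquad t\ge0,\ \phi\in C_c^\infty(\R^d).
\end{equation}
When $c=0$ and $\mu$ is a probability measure, these are the marginal distributions of the diffusion. In general $\mu_t$ is the mean distribution of a population whose members move according to $(a,b)$ and multiply at the net rate $c$.

We say that $\mu$ {\it identifies} $L$ if the following holds for every $t_0>0$, every open set $O\subset\R^d$ and every triple $(\tilde a,\tilde b,\tilde c)$ with operator $\tilde L$. If the same measures $\mu_t$ satisfy
\begin{equation}\label{1.5}
\<\phi,\mu_t\>=\<\phi,\mu\>+\int_0^t\<\tilde L\phi,\mu_s\>ds,\qquad 0\le t\le t_0,\ \phi\in C_c^\infty(O),
\end{equation}
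then $(\tilde a,\tilde b,\tilde c)=(a,b,c)$ almost everywhere in $O$. No positivity or growth condition is imposed on the second triple. Not every measure has this property. For instance, a planar Brownian motion started at the origin keeps its marginals when a rotation is added to the drift.

The problem of identification arises when a population can be sampled at different times but its members cannot be followed, as in single-cell experiments; see Hashimoto et al (2016) and Weinreb et al (2018). It was solved by Guan et al (2024) within the class of linear equations with additive noise, and by Guan et al (2025) within the class of gradient drifts with constant scalar diffusivity. The closest result to ours is Theorem 1 of Yu and Li (2026). They work with a class of uniformly elliptic equations in which $c=0$, $a\in C^2$ and $b\in C^1$. For a member of this class with $a\in C^{m+2}$ and $b\in C^{m+1}$, where $m=d^2+3d+4$ and the derivatives are bounded, they prove that a comeager set of initial densities in $BC^2\cap L^1$ distinguishes it from all other members. They leave open the problem whether the regularity can be reduced while the same genericity is kept, and they expect that a growth rate can be identified as well. We shall show that no regularity is needed at all, and that the growth rate is indeed identified.

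The argument of Yu and Li (2026) shows that the second order Taylor polynomials of the densities of $\mu_t$ at a given point span the whole space of such polynomials as $t$ varies. Conditions of this kind were used for elliptic equations by Bal and Uhlmann (2013). Under (\ref{1.2}) the densities may be discontinuous, so there are no Taylor polynomials to work with. We pass instead to the dual equation, and replace the derivatives at a point $x$ by solutions of that equation which have a pole at $x$ at time zero.

In section 2, we rescale the semigroup around a Lebesgue point of $a$ and obtain an invariant cone for the rescaled operators. This combines the compactness method of Caffarelli (1989) with the renormalization of the heat equation in Bricmont et al (1994). In section 3, we prove that the dual solutions with a pole of low order form a finite-dimensional space. We also prove that a competing triple makes one of them orthogonal to $\mu$, for a set of poles of positive measure. Local expansions of solutions for H\"older coefficients go back to Bers (1955), and singular solutions are a familiar tool in inverse problems; see e.g.\ Alessandrini (1990). Section 4 contains the main results. Theorem \ref{t4.1} gives a $G_\delta$ subset of $M(\R^d)$ whose members identify $L$, and shows that any measure falls into this set almost surely after a suitable random perturbation, which may be arbitrarily small. Its proof uses a count of dimensions in the manner of Sauer et al (1991). Theorem \ref{t4.2} deduces genericity in $BC^2\cap L^1$ and in the other usual spaces of densities. In section 5, we drop the ellipticity and show that, for smooth coefficients, generic identification holds precisely when the traps of the diffusion form a set with empty interior. All these results use the marginals on a whole interval $[0,t_0]$. We do not treat finitely many observation times or the stability of the reconstruction.

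Notation: Let $\lambda$ be the Lebesgue measure, $B(y,\ell)$ the closed ball with center $y$ and radius $\ell$, and $\|\cdot\|_\infty$ the supremum norm. Let $C_0(\R^d)$ be the space of continuous functions vanishing at infinity, and $BC^2$ the space of functions whose derivatives of order at most two are bounded and uniformly continuous. For $0<\beta<1$ and $\kappa>0$ we set
\[
\|f\|_{\beta,\kappa}=\sup_{y}e^{\kappa|y|}\bigg[|f(y)|+\sup_{0<|z-y|\le1}\frac{|f(z)-f(y)|}{|z-y|^\beta}\bigg],
\qquad
\|f\|_*=\sup_ye^{|y|/2}|f(y)|.
\]
The letter $C$ denotes constants which may change from line to line.

We shall use two known estimates. Let $\{Y_t\}$ be an It\^o process in $\R^d$ whose diffusion matrix, possibly depending on time and chance, lies between $\delta I$ and $\delta^{-1}I$. Let $\tau$ be its exit time from the interior of $B(0,\ell)$, and suppose that its drift is bounded by $N$ before $\tau$. Then for any Borel function $g$,
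\begin{equation}\label{1.6}
\E\int_0^\tau|g(Y_s)|ds\le C(d,\delta,N,\ell)\,\|g\|_{L^d(B(0,\ell))};
\end{equation}
see Krylov (1980, section 2.2). In particular, $\int_0^t\mu_sds$ is absolutely continuous with respect to $\lambda$. Next suppose that $N=\ell=1$, $|Y_0|\le1/2$ and $0\le s\le1/4$. If a compact set $\Gamma$ lies in the interior of the cylinder $[1/2,1]\times B(0,1)$ and has at least one third of its volume, then
\begin{equation}\label{1.7}
\P\{(s+t,Y_t)\in\Gamma\mbox{ for some }t<\tau\}\ge p,
\end{equation}
where $p=p(d,\delta)>0$; see Krylov and Safonov (1979).

\section{Rescaled semigroups}

In this section, we compare $(P_t)$ on small scales with a Gaussian semigroup. We begin with the usual consequence of (\ref{1.7}). The proof is included because $(P_t)$ is not assumed to be a limit of semigroups with smooth coefficients.

\begin{lemma}\label{l2.1}
There are constants $\gamma\in(0,1)$ and $C$, depending only on $d$ and $\delta$, with the following property. If $t\ge\ell^2$ and if $\ell|b|\le1$ and $\ell^2|c|\le1$ on $B(w,\ell)$, then for every bounded Borel function $f$ and every $z\in B(w,\ell)$,
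\[
|P_tf(z)-P_tf(w)|\le C\Big(\frac{|z-w|}{\ell}\Big)^\gamma\sup\{|P_sf(y)|:t-\ell^2\le s\le t,\ y\in B(w,\ell)\}.
\]
\end{lemma}

{\it Proof.} By scaling we may take $\ell=1$, and we may suppose that the supremum is at most one. Put $v(s,z)=P_{t-s}f(z)$. For $0<\epsilon\le1$ let $\omega(\epsilon)$ be the oscillation of $v$ on $Q_\epsilon=[0,\epsilon^2]\times B(w,\epsilon)$. After changing the sign of $f$ if necessary, we have
\[
v\ge\inf_{Q_\epsilon}v+\omega(\epsilon)/2
\]
on at least half of $[\epsilon^2/2,\epsilon^2]\times B(w,\epsilon)$. Hence this holds on a compact subset $\Gamma$ of the interior of that cylinder with at least one third of its volume. Start the space-time process at $(s,z)\in Q_{\epsilon/2}$ and let $\sigma$ be the first time at which it meets $\Gamma$, the lateral boundary of $Q_\epsilon$ or the top of $Q_\epsilon$. Since $\sigma\le\epsilon^2$, the strong Markov property gives
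\[
|v(s,z)-\E_zv(s+\sigma,X_\sigma)|\le e^{\epsilon^2}-1\le2\epsilon^2.
\]
From (\ref{1.7}) we get $\omega(\epsilon/2)\le(1-p/2)\omega(\epsilon)+2\epsilon^2$, and the lemma follows by iteration. \qed

Let $H$ be the Banach space of functions with finite norm $\|f\|:=\|f\|_{\gamma/2,1}$. By the Arzel\`a--Ascoli theorem and interpolation, sets bounded for $\|\cdot\|_{\gamma,2}$ are relatively compact in $H$, and the unit ball of $H$ is totally bounded for $\|\cdot\|_*$.

Fix $x\in\R^d$. For $0<r\le1$ the process $Y^r_t=r^{-1}(X_{r^2t}-x)$ and the triple
\[
a_r(y)=a(x+ry),\qquad b_r(y)=rb(x+ry),\qquad c_r(y)=r^2c(x+ry)
\]
define a semigroup $(P^r_t)$ as in (\ref{1.3}), to which Lemma \ref{l2.1} applies with the same constants. With $\eta_r=Kr(1+|x|)$ we have $|b_r(y)|\le\eta_r(1+|y|)$ and $|c_r|\le\eta_r$. Let $g_t$ be the centered Gaussian density with covariance $ta(x)$ and let $T_tf=g_t*f$. For a number $\Lambda\ge12$ we define
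\[
R_rf(y)=\Lambda^d(P^r_{\Lambda^2-1}f)(\Lambda y),\qquad Rf(y)=\Lambda^d(T_{\Lambda^2-1}f)(\Lambda y).
\]
If $D_rf(z)=r^{-d}f((z-x)/r)$, then
\begin{equation}\label{2.1}
P_{r^2t}D_r=D_rP^r_t,\qquad P_{(\Lambda r)^2-r^2}D_r=D_{\Lambda r}R_r.
\end{equation}
Thus $R_r$ carries the profile of a solution at scale $r$ to its profile at scale $\Lambda r$.

Let $U$ be the linear span of $\{\partial^\alpha g_1:|\alpha|\le2\}$, and let $W$ be the set of $f\in H$ such that $\int y^\alpha f(y)dy=0$ for $|\alpha|\le2$. The matrix of the moments of order at most two of the functions $\partial^\alpha g_1$ is triangular with non-zero diagonal. Hence $H=U\oplus W$ with bounded projections.

\begin{lemma}\label{l2.2}
The operator $R$ preserves $U$ and $W$. There is a constant $C_0=C_0(d,\delta)$, independent of $x$ and $\Lambda$, such that
\[
\|Ru\|\ge C_0^{-1}\Lambda^{-2}\|u\|,\qquad\|Rw\|\le C_0\Lambda^{-3}\|w\|,\qquad u\in U,\ w\in W.
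\]
\end{lemma}

{\it Proof.} We have $R\partial^\alpha g_1=\Lambda^{-|\alpha|}\partial^\alpha g_1$. Since $a(x)$ stays in a compact set of positive definite matrices, the norm of $U$ is equivalent to the maximum of the coordinates in this basis, uniformly in $x$. This proves the assertions on $U$. Convolution and dilation preserve the vanishing of the moments up to order two. With $s=1-\Lambda^{-2}\in[1/2,1]$ we can write
\[
Rw(y)=\int g_s(y-z/\Lambda)w(z)dz.
\]
The third and fourth derivatives of $g_s$ at $y$ are bounded by $Ce^{-|y|}$. Expand $g_s$ and $\nabla g_s$ at $y$ to the second order. For $w\in W$ only the remainders contribute, so that
\[
|Rw(y)|+|\nabla Rw(y)|\le C\Lambda^{-3}e^{-|y|}\int|z|^3e^{|z|/2}|w(z)|dz\le C\Lambda^{-3}e^{-|y|}\|w\|.
\]
This gives the second inequality. \qed

From now on we fix $\Lambda\ge\max\{12,16C_0^2\}$, and put $q=\Lambda^{-5/2}$ and $r_n=\Lambda^{-n}$. Then
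\begin{equation}\label{2.2}
\|Ru\|\ge4q\|u\|,\qquad\|Rw\|\le q\|w\|/4,\qquad u\in U,\ w\in W.
\end{equation}

\begin{lemma}\label{l2.3}
If $\eta_r\Lambda^2\le1/10$, then for every Borel function $f$ with $\|f\|_*<\infty$,
\begin{equation}\label{2.3}
\|R_rf\|_{\gamma,2}\le C\|f\|_*,
\end{equation}
where $C$ depends only on $d$, $\delta$ and $\Lambda$. The same bound holds for $R$.
\end{lemma}

{\it Proof.} Start $Y^r$ at a point $y$ with $|y|\ge1$, and let $\sigma$ be the first time at which $|Y^r_t-y|=|y|/2$. Before $\sigma$ we have $1+|Y^r_t|\le5|y|/2$, so up to time $\sigma\wedge\Lambda^2$ the drift moves the process by at most $|y|/4$. The exponential inequality for the martingale part yields
\begin{equation}\label{2.4}
\P\{\sigma\le\Lambda^2\}\le2d\exp\{-\delta|y|^2/(32d\Lambda^2)\}.
\end{equation}
On $\{\sigma>t\}$ we have $|Y^r_t|\ge|y|/2$. It follows that
\begin{equation}\label{2.5}
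|P^r_tf(y)|\le Ce^{-|y|/4}\|f\|_*,\qquad0\le t\le\Lambda^2,\ y\in\R^d.
\end{equation}
Now apply Lemma \ref{l2.1} to $(P^r_t)$ with $t=\Lambda^2-1$, $w=\Lambda y$ and $\ell=(2+|w|)^{-1}$. For increments larger than $\ell$ use (\ref{2.5}) directly. We obtain, for $0<|z-y|\le1$,
\[
|R_rf(y)|+\frac{|R_rf(z)-R_rf(y)|}{|z-y|^\gamma}\le C(2+\Lambda|y|)^\gamma e^{-\Lambda|y|/4}\|f\|_*.
\]
Since $\Lambda\ge12$, this implies (\ref{2.3}). The argument covers $R$, which corresponds to the constant triple $(a(x),0,0)$. \qed

\begin{lemma}\label{l2.4}
Let $x$ be a Lebesgue point of $a$, and let $r\to0$.

{\rm(i)} The operators $R_r$ converge to $R$ in the operator norm of $H$.

{\rm(ii)} Suppose that the Borel functions $h_r$ are uniformly bounded, vanish outside $B(0,1)$ and converge in measure to a continuous function $h$. Then
\[
R_r\int_0^1P^r_sh_rds\to R\int_0^1T_shds\qquad\mbox{in }H.
\]
\end{lemma}

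{\it Proof.} Start $Y^r$ at a fixed point $y$ and let $\tau_\ell$ be its exit time from the interior of $B(0,\ell)$. By the linear growth of the drift, $\P\{\tau_\ell\le t\}\to0$ as $\ell\to\infty$, uniformly in $r\le1$. Since $a$ is bounded and $x$ is a Lebesgue point, (\ref{1.6}) gives
\[
\E\int_0^{\tau_\ell}|a_r(Y^r_s)-a(x)|ds\le C\|a_r-a(x)\|_{L^d(B(0,\ell))}\to0
\]
for each $\ell$. Hence the quadratic variation of $Y^r$ at time $t$ converges in probability to $ta(x)$. The drift tends to zero locally uniformly. By the martingale central limit theorem, $Y^r$ converges in law to the Brownian motion with covariance $a(x)$; see Ethier and Kurtz (1986, Theorem 7.1.4). As $c_r\to0$ uniformly, $P^r_tf(y)\to T_tf(y)$ for every bounded continuous $f$.

If $f\in H$, the functions $R_rf$ for small $r$ lie in a compact subset of $H$ by (\ref{2.3}), and they converge pointwise to $Rf$. So they converge in $H$. By (\ref{2.3}) again, the convergence is uniform on subsets of $H$ which are totally bounded for $\|\cdot\|_*$. This proves (i).

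For (ii), the norms $\|\int_0^1P^r_sh_rds\|_*$ are bounded for small $r$ by (\ref{2.4}). Thus pointwise convergence again suffices. The value at $y$ of the left hand side is
\[
\Lambda^d\int_{\Lambda^2-1}^{\Lambda^2}P^r_sh_r(\Lambda y)ds.
\]
We have $\|h_r-h\|_{L^d}\to0$. Using (\ref{1.6}) up to time $\tau_\ell$ and then letting $\ell\to\infty$, we see that $h_r$ may be replaced by $h$ in the limit. The assertion follows by bounded convergence. \qed

For $f=u+w$ with $u\in U$ and $w\in W$, put $[f]=\max\{\|u\|,\|w\|\}$. This is an equivalent norm on $H$. Let $\C$ be the cone of those $f$ for which $\|w\|\le\|u\|$.

\begin{lemma}\label{l2.5}
Let $x$ be a Lebesgue point of $a$. There is an integer $n(x)\ge1$ such that, for $r=r_n$ with $n\ge n(x)$, the bound (\ref{2.3}) holds and every $f\in H$ satisfies the following.

{\rm(i)} If $f\in\C$, then $R_rf\in\C$ and $[R_rf]\ge q[f]$.

{\rm(ii)} If $R_rf\notin\C$, then $f\notin\C$ and $[R_rf]\le q[f]/2$.
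\end{lemma}

{\it Proof.} By Lemma \ref{l2.4} we can choose $n(x)$ so that (\ref{2.3}) holds and $[R_rf-Rf]\le q[f]/4$ for these $r$. Let $u'$ and $w'$ be the components of $R_rf$. By (\ref{2.2}) we always have $\|w'\|\le q[f]/2$, and for $f\in\C$ we have $\|u'\|\ge(4-1/4)q[f]$. Both assertions follow. \qed

\section{Singular dual solutions}

In this section, we introduce the objects which take the place of derivatives at a point. For $x\in\R^d$ and an integer $m\ge1$, let $S_m(x)$ be the linear space of sequences $F=(F_n)_{n\ge m}$ of Borel functions such that
\begin{equation}\label{3.1}
F_n=P_{r_n^2-r_{n+1}^2}F_{n+1},\qquad n\ge m,
\end{equation}
and, for some constant $C_F$,
\begin{equation}\label{3.2}
|F_n(z)|\le C_F\,r_n^{-d-5/2}e^{-|z-x|/r_n},\qquad n\ge m,\ z\in\R^d.
\end{equation}
By Lemma \ref{l2.1}, each $F_n$ belongs to $C_0(\R^d)$. One may regard $F_n$ as the value at time $r_n^2$ of a solution of $\partial_tF=LF$ with a pole at $(0,x)$. For Brownian motion, the derivatives of order at most two of the heat kernel are examples.

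\begin{lemma}\label{l3.1}
Let $x$ be a Lebesgue point of $a$. Then $\dim S_m(x)\le(d+1)(d+2)/2$. Moreover, for each non-zero $F\in S_m(x)$, the functions $\{F_n:n\ge m\}$ span a space of infinite dimension.
\end{lemma}

{\it Proof.} Put $N=\max\{m,n(x)\}$. For $F\in S_m(x)$ write $F_n=D_{r_n}f_n$. By (\ref{2.1}), (\ref{3.1}) and (\ref{3.2}),
\[
f_n=R_{r_{n+1}}f_{n+1},\qquad|f_n(y)|\le C_Fq^{-n}e^{-|y|}.
\]
Then (\ref{2.3}) shows that $f_n\in H$ and $[f_n]\le Cq^{-n}$ for $n\ge N$. Suppose that $f_n\notin\C$ for some $n\ge N$. Repeated use of Lemma \ref{l2.5}(ii) gives
\[
[f_n]\le(q/2)^k[f_{n+k}]\le C2^{-k}q^{-n},\qquad k\ge1.
\]
So $f_n=0$, which does belong to $\C$. This contradiction shows that $f_n\in\C$ for all $n\ge N$.

If the $U$-component of one such $f_n$ is zero, then $f_n=0$. The later terms vanish by Lemma \ref{l2.5}(i) and the earlier terms vanish by (\ref{3.1}), so $F=0$. Hence the linear map sending $F$ to the $U$-component of $f_N$ is injective, which proves the first assertion. We also see that $F\ne0$ implies $F_n\ne0$ for all $n\ge N$.

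For $f=u+w\in\C$ and $\ell>0$ we have
\[
\|f\|\le2\|u\|\le C\max_{|\alpha|\le2}\bigg|\int y^\alpha f(y)dy\bigg|\le C_\ell\|f\|_\infty+C\|f\|\int_{|y|>\ell}(1+|y|)^2e^{-|y|}dy.
\]
Taking $\ell$ large, we get $\|f\|\le C\|f\|_\infty$ on $\C$. Therefore, if $F\ne0$,
\[
|F_n(z)|/\|F_n\|_\infty\le Ce^{-|z-x|/r_n},\qquad n\ge N.
\]
If the $F_n$ spanned a finite-dimensional space, a subsequence of $F_n/\|F_n\|_\infty$ would converge uniformly. The limit would be a continuous function of norm one which vanishes at every $z\ne x$. This is impossible. \qed

\begin{theorem}\label{t3.1}
Suppose that $\mu\in M(\R^d)$ does not identify $L$. Then there is a set $E\subset\R^d$ with $\lambda(E)>0$ such that for each $x\in E$ one can find $m\ge1$ and $F\in S_m(x)$ with $F_m\ne0$ and
\begin{equation}\label{3.3}
\<F_n,\mu\>=0,\qquad n\ge m.
\end{equation}
\end{theorem}

{\it Proof.} Choose $t_0$, $O$ and $\tilde L$ such that (\ref{1.5}) holds and the coefficients of
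\[
A:=\tilde L-L=\sum_{|\alpha|\le2}A_\alpha\partial^\alpha
\]
do not all vanish a.e.\ in $O$. By (\ref{1.4}) and (\ref{1.5}),
\begin{equation}\label{3.4}
\int_s^t\<P_vA\psi,\mu\>dv=0,\qquad0\le s\le t\le t_0,\ \psi\in C_c^\infty(O).
\end{equation}
Let $k$ be the largest value of $|\alpha|$ for which $A_\alpha$ does not vanish a.e.\ in $O$. By (\ref{1.6}), a change of the coefficients on a null set does not affect (\ref{3.4}). So we may assume that $A_\alpha=0$ everywhere in $O$ for $|\alpha|>k$. Let $E$ consist of the points $x\in O$ which are Lebesgue points of $a$ and of all $A_\alpha$, and at which $A_\alpha(x)\ne0$ for some $|\alpha|=k$. Then $\lambda(E)>0$.

Fix $x\in E$ and a smooth function $\phi$ with support in $B(0,1)$ and integral one. For small $r$ we have $D_r\phi\in C_c^\infty(O)$ and $r^kAD_r\phi=D_rh_r$, where
\begin{equation}\label{3.5}
h_r(y)=\sum_{|\alpha|\le k}r^{k-|\alpha|}A_\alpha(x+ry)\partial^\alpha\phi(y).
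\end{equation}
These functions satisfy the hypothesis of Lemma \ref{l2.4}(ii) with
\[
h=\sum_{|\alpha|=k}A_\alpha(x)\partial^\alpha\phi.
\]
The moments of $h$ of order less than $k$ vanish, and
\begin{equation}\label{3.6}
\int y^\alpha h(y)dy=(-1)^k\alpha!A_\alpha(x),\qquad|\alpha|=k.
\end{equation}
Hence $\bar h=\int_0^1T_shds$ has the same moments as $h$ up to order $k$. It belongs to $H$, and its $U$-component is not zero. By (\ref{2.2}), there is an integer $i\ge1$ such that the $U$-component of $R^i\bar h$ has strictly larger norm than its $W$-component.

Take $m\ge n(x)$ with $r_m^2\le t_0$. For large $j$ define
\[
f^j_j=\int_0^1P^{r_j}_sh_{r_j}ds,\qquad f^j_n=R_{r_{n+1}}f^j_{n+1},\quad m\le n<j.
\]
By (\ref{2.1}),
\[
D_{r_n}f^j_n=r_j^{k-2}\int_{r_n^2-r_j^2}^{r_n^2}P_vAD_{r_j}\phi\,dv.
\]
Thus (\ref{3.4}) gives
\begin{equation}\label{3.7}
\<D_{r_n}f^j_n,\mu\>=0,\qquad m\le n\le j.
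\end{equation}
The two parts of Lemma \ref{l2.4} show that $f^j_{j-i}\to R^i\bar h$ in $H$ as $j\to\infty$. So $f^j_{j-i}$ is a non-zero element of $\C$ for large $j$. By Lemma \ref{l2.5}(i) we have $f^j_m\ne0$, and the functions $\hat f^j_n=f^j_n/[f^j_m]$ satisfy
\[
[\hat f^j_m]=1,\qquad[\hat f^j_n]\le q^{m-n},\qquad m\le n\le j-i.
\]
Since $\hat f^j_n=R_{r_{n+1}}\hat f^j_{n+1}$, it follows from (\ref{2.3}) that for each fixed $n$ the sequence $\{\hat f^j_n\}$ is relatively compact in $H$. Along a diagonal subsequence, $\hat f^j_n\to f_n$ in $H$ for every $n\ge m$. The limits satisfy
\[
f_n=R_{r_{n+1}}f_{n+1},\qquad[f_m]=1,\qquad[f_n]\le q^{m-n}.
\]
Then $F_n=D_{r_n}f_n$ defines an element of $S_m(x)$ with $F_m\ne0$. Convergence in $H$ implies uniform convergence, so (\ref{3.3}) follows from (\ref{3.7}). \qed

\section{Generic initial measures}

The spaces $S_m(x)$ depend neither on $\mu$ nor on the competing triple. By Lemma \ref{l3.1}, relation (\ref{3.3}) imposes infinitely many independent conditions on $\mu$, while $F$ has only finitely many parameters. In this section, we use this observation to prove the main results.

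\begin{lemma}\label{l4.1}
Let $S$ be a finite-dimensional real linear space, and let $\xi_n$ and $\xi_{nj}$ be countable families of linear functionals on $S$. Suppose that the matrix $(\xi_{nj}(F))$ has infinite rank for every $F\ne0$. Let $\{\theta_j\}$ be independent random variables with absolutely continuous distributions such that $\sum_j\theta_j\xi_{nj}$ converges a.s.\ for each $n$. Then a.s.\ the equations
\begin{equation}\label{4.1}
\xi_n(F)+\sum_j\theta_j\xi_{nj}(F)=0\qquad\mbox{for all }n
\end{equation}
have no solution $F\ne0$.
\end{lemma}

{\it Proof.} Let $k=\dim S$. For a set $I$ of $k+1$ rows and a set $J$ of $k+1$ columns, let $S_{IJ}$ be the open subset of $S$ on which the corresponding minor is not zero. These countably many sets cover $S\setminus\{0\}$. Fix $I$ and $J$ and condition on $\{\theta_j:j\notin J\}$. For $F\in S_{IJ}$ the equations (\ref{4.1}) with $n\in I$ are equivalent to $(\theta_j)_{j\in J}=\Psi(F)$, where $\Psi:S_{IJ}\to\R^{k+1}$ is smooth by Cramer's rule. The range of $\Psi$ has Lebesgue measure zero. So the conditional probability that (\ref{4.1}) has a solution in $S_{IJ}$ is zero. \qed

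For integers $m,l\ge1$, let $K_{m,l}$ be the set of pairs $(x,F)$ such that $|x|\le l$, $F\in S_m(x)$ satisfies (\ref{3.2}) with $C_F=1$, and $\|F_m\|_\infty\ge1/l$. Let $Z_{m,l}(\mu)$ be the set of points $x$ for which there is a pair $(x,F)\in K_{m,l}$ satisfying (\ref{3.3}). Put
\begin{equation}\label{4.2}
G=\{\mu\in M(\R^d):\lambda(Z_{m,l}(\mu))=0\mbox{ for all }m,l\ge1\}.
\end{equation}
This set is invariant under multiplication by positive constants.

\begin{lemma}\label{l4.2}
The set $\{(x,\mu):x\in Z_{m,l}(\mu)\}$ is closed in $\R^d\times M(\R^d)$, and $G$ is a $G_\delta$ subset of $M(\R^d)$.
\end{lemma}

{\it Proof.} Fix $n\ge m$ and let $(x,F)$ range over $K_{m,l}$. By (\ref{3.2}), the functions $F_n$ are uniformly bounded and vanish uniformly at infinity. By (\ref{3.1}) and Lemma \ref{l2.1}, they are locally equicontinuous. The conditions defining $K_{m,l}$ are preserved when $x$ converges and each $F_n$ converges uniformly. Hence $K_{m,l}$ is compact in $\R^d\times\prod_{n\ge m}C_0(\R^d)$. Since $\<f,\mu\>$ is jointly continuous on $C_0(\R^d)\times M(\R^d)$, the first assertion follows.

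Consequently, if $\mu_j\to\mu$, then $\limsup_jZ_{m,l}(\mu_j)\subset Z_{m,l}(\mu)$. All these sets lie in $B(0,l)$, so Fatou's lemma shows that $\lambda(Z_{m,l}(\mu))$ is upper semicontinuous in $\mu$. Thus $G$ is the intersection of the open sets $\{\mu:\lambda(Z_{m,l}(\mu))<1/k\}$ over $k,l,m\ge1$. \qed

We call a sequence $\{\nu_j\}\subset M(\R^d)$ {\it total} if the only $f\in C_0(\R^d)$ with $\<f,\nu_j\>=0$ for all $j$ is $f=0$. The unit masses at the points of a countable dense set are an example.

\begin{theorem}\label{t4.1}
Suppose that the Borel functions $a$, $b$ and $c$ satisfy (\ref{1.2}). Then every measure in the $G_\delta$ set $G$ identifies $L$. Furthermore, let $\nu\in M(\R^d)$, let $\{\nu_j\}$ be total, and let $\{\theta_j\}$ be independent non-negative random variables with absolutely continuous distributions such that $\sum_j\theta_j\<1,\nu_j\><\infty$ a.s. Then
\[
\P\bigg\{\nu+\sum_j\theta_j\nu_j\in G\bigg\}=1.
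\]
\end{theorem}

{\it Proof.} Suppose that $\mu$ does not identify $L$. For each $x$ in the set $E$ of Theorem \ref{t3.1}, divide the corresponding $F$ by $C_F$. The resulting pair $(x,F)$ belongs to $K_{m,l}$ for large $l$. Hence $E\subset\bigcup_{m,l}Z_{m,l}(\mu)$, and $\mu\notin G$.

Now let $\mu=\nu+\sum_j\theta_j\nu_j$ and let $x$ be a Lebesgue point of $a$. On $S=S_m(x)$ define $\xi_n(F)=\<F_n,\nu\>$ and $\xi_{nj}(F)=\<F_n,\nu_j\>$. The map $f\mapsto(\<f,\nu_j\>)_j$ is injective on $C_0(\R^d)$, so Lemma \ref{l3.1} verifies the hypotheses of Lemma \ref{l4.1}. Therefore $\P\{x\in Z_{m,l}(\mu)\}=0$. By Lemma \ref{l4.2} we may use Fubini's theorem to get $\E\lambda(Z_{m,l}(\mu))=0$ for all $m$ and $l$. \qed

Fix a probability density $\phi\in C_c^\infty(\R^d)$. Let $\{\phi_j\}$ be an enumeration of the functions $\epsilon^{-d}\phi((\cdot-y)/\epsilon)$ with rational $\epsilon>0$ and $y\in\mathbb{Q}^d$. A Schwartz distribution which vanishes on every $\phi_j$ is zero, because its mollifications are zero. In particular, the measures $\phi_j\lambda$ form a total sequence.

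\begin{theorem}\label{t4.2}
Suppose that the Borel functions $a$, $b$ and $c$ satisfy (\ref{1.2}). Let $\X$ be a Fr\'echet space which contains $C_c^\infty(\R^d)$ and is continuously embedded in $L^1(\R^d)$. Let $\X_1$ be the closed subset of probability densities in $\X$. Then the densities $\rho$ for which $\rho\lambda$ identifies $L$ contain a dense $G_\delta$ subset of $\X_1$.
\end{theorem}

{\it Proof.} The map $\rho\mapsto\rho\lambda$ is continuous from $\X_1$ to $M(\R^d)$, so the inverse image of $G$ is a $G_\delta$ set. Let $d_\X$ be a complete translation invariant metric on $\X$, and let $\rho\in\X_1$ and $\epsilon>0$. Choose $\epsilon_j>0$ so that $d_\X(0,s\phi_j)\le2^{-j}\epsilon$ for $0\le s\le\epsilon_j$. Let the $\theta_j$ be independent and uniformly distributed on $[0,\epsilon_j]$. Then $\rho_\epsilon=\rho+\sum_j\theta_j\phi_j$ converges in $\X$ and $d_\X(\rho,\rho_\epsilon)\le\epsilon$. By Theorem \ref{t4.1}, some realization satisfies $\rho_\epsilon\lambda\in G$. The same is true after division by the total mass, which tends to one as $\epsilon\to0$. This proves the density. \qed

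The theorem applies to $L^1$, to the Schwartz space and to $\X=BC^2\cap L^1$. Every equation admissible in the sense of Yu and Li (2026) satisfies (\ref{1.2}) with $c=0$. A second admissible equation with the same marginals on $[0,t_0]$ satisfies (\ref{1.5}) with $O=\R^d$, and continuous coefficients which agree a.e.\ agree everywhere. So their comeager identifiability holds for all admissible equations, and it persists for measurable coefficients and in the presence of a growth rate.

\section{Degenerate diffusions}

In this section, we drop (\ref{1.2}). We assume instead that $c=0$, that $a$ is non-negative definite, and that $a$ and $b$ are smooth and bounded together with all their derivatives. The martingale problem is then well posed, and for $\psi\in C_c^\infty(\R^d)$ the function $P_t\psi$ is a classical solution of $\partial_tv=Lv$ whose first and second space derivatives are bounded on finite time intervals; see Stroock and Varadhan (1979, sections 3.2 and 6.3). Let $L^*$ be the formal adjoint of $L$, and let
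\[
E_0=\{x\in\R^d:a(x)=0\mbox{ and }b(x)=0\}
\]
be the set of traps. We take for $\X$ the Schwartz space.

\begin{lemma}\label{l5.1}
Let $x\notin E_0$. For all $\rho$ in a dense open subset of $\X_1$, the second order Taylor polynomials at $x$ of the functions $\{L^{*n}\rho:n\ge0\}$ span the polynomials of degree at most two.
\end{lemma}

{\it Proof.} The condition is open, since it amounts to the non-vanishing of some determinant. Let $S$ be the space of distributions $F=Q(\partial)\delta_x$ with $Q$ a polynomial of degree at most two. The condition fails precisely when some non-zero $F\in S$ satisfies $(L^nF)(\rho)=0$ for all $n\ge0$.

Let $Q$ be a non-zero polynomial of any degree, with leading homogeneous part $Q_0$. Then $L(Q(\partial)\delta_x)=Q'(\partial)\delta_x$ for another polynomial $Q'$. If $a(x)\ne0$, the leading part of $Q'(\zeta)$ is $\frac12(\zeta\cdot a(x)\zeta)Q_0(\zeta)$. If $a(x)=0$, then the first derivatives of $a$ vanish at $x$ by non-negativity, and the leading part is $(b(x)\cdot\zeta)Q_0(\zeta)$. In both cases the degree increases. So the distributions $\{L^nF:n\ge0\}$ are linearly independent for $F\ne0$, and the matrix $((L^nF)(\phi_j))$ has infinite rank. Lemma \ref{l4.1} and the perturbation used in the proof of Theorem \ref{t4.2} now give the density. \qed

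\begin{theorem}\label{t5.1}
If $E_0$ has empty interior, there is a dense $G_\delta$ set of $\rho\in\X_1$ such that, for $\mu=\rho\lambda$, $O=\R^d$ and any $t_0>0$, the only continuous triple satisfying (\ref{1.5}) is $(a,b,0)$. If $E_0$ has an interior point, then for every $\rho\in\X_1$ equation (\ref{1.5}) is satisfied by a different triple which fulfills the assumptions of this section.
\end{theorem}

{\it Proof.} Suppose that $E_0$ has empty interior. Intersect the sets of Lemma \ref{l5.1} over a countable dense set of points $x\notin E_0$, and let $\rho$ belong to the intersection. The set $V$ of points at which the Taylor polynomials span is then open and dense in $\R^d$.

Integration by parts in the backward equation gives, for every Schwartz function $v$,
\[
(v\lambda)P_t=v\lambda+\int_0^t((L^*v)\lambda)P_sds.
\]
By iteration, $\mu_t=\sum_{n\le N}(t^n/n!)(L^{*n}\rho)\lambda+O(t^{N+1})$ in total variation for every $N$. Let $\tilde L$ have continuous coefficients and satisfy (\ref{1.5}), and write $A=\tilde L-L=\sum A_\alpha\partial^\alpha$. Comparing the powers of $t$ in (\ref{1.4}) and (\ref{1.5}), we find that
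\[
\int v\,A\psi\,d\lambda=0,\qquad\psi\in C_c^\infty(\R^d),
\]
for every $v$ in the linear span of $\{L^{*n}\rho\}$. If $A\ne0$, let $k$ be its order. By continuity there are $x\in V$ and $\alpha$ with $|\alpha|=k$ and $A_\alpha(x)\ne0$. Choose $v$ in the span with $v(x+y)=y^\alpha+o(|y|^2)$. With $\phi$ and $h_r$ as in (\ref{3.5}), we obtain from (\ref{3.6}) that
\[
0=\int v\,AD_r\phi\,d\lambda=\int r^{-k}v(x+ry)h_r(y)dy\to(-1)^k\alpha!A_\alpha(x)
\]
as $r\to0$. This contradiction proves the first assertion.

Now suppose that $E_0$ contains an open ball $B$. By (\ref{1.4}), $\mu_t=\rho\lambda$ on $B$ for all $t\ge0$. After shrinking $B$, we may assume that $\rho$ is either positive on $B$ or identically zero there. Choose a non-negative $\chi\in C_c^\infty(B)$ which is not identically zero. Put $\tilde Lf=Lf+\rho^{-1}{\rm div}(\chi\nabla f)$ in the first case and $\tilde Lf=Lf+{\rm div}(\chi\nabla f)$ in the second, the added term being zero outside $B$. In both cases $\<\tilde L\psi,\mu_t\>=\<L\psi,\mu_t\>$ for all $\psi\in C_c^\infty(\R^d)$ and $t\ge0$, so (\ref{1.5}) holds. \qed

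\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}

\item Alessandrini, G. (1990): Singular solutions of elliptic equations and the determination of conductivity by boundary measurements. {\it J. Differential Equations} {\bf 84}, 252--272.

\item Bal, G. and Uhlmann, G. (2013): Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions. {\it Comm. Pure Appl. Math.} {\bf 66}, 1629--1652.

\item Bers, L. (1955): Local behavior of solutions of general linear elliptic equations. {\it Comm. Pure Appl. Math.} {\bf 8}, 473--496.

\item Bricmont, J., Kupiainen, A. and Lin, G. (1994): Renormalization group and asymptotics of solutions of nonlinear parabolic equations. {\it Comm. Pure Appl. Math.} {\bf 47}, 893--922.

\item Caffarelli, L.A. (1989): Interior a priori estimates for solutions of fully non-linear equations. {\it Ann. of Math.} {\bf 130}, 189--213.

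\item Ethier, S.N. and Kurtz, T.G. (1986): {\it Markov Processes: Characterization and Convergence}. Wiley, New York.

\item Guan, V. et al (2024): Identifying drift, diffusion, and causal structure from temporal snapshots. Preprint.

\item Guan, V. et al (2025): Gradient-flow SDEs have unique transient population dynamics. Preprint.

\item Hashimoto, T., Gifford, D. and Jaakkola, T. (2016): Learning population-level diffusions with generative RNNs. {\it Proc. 33rd International Conference on Machine Learning}.

\item Krylov, N.V. (1973): On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes. {\it Math. USSR Izv.} {\bf 7}, 691--709.

\item Krylov, N.V. (1980): {\it Controlled Diffusion Processes}. Springer, New York.

\item Krylov, N.V. and Safonov, M.V. (1979): An estimate of the probability that a diffusion process hits a set of positive measure. {\it Soviet Math. Dokl.} {\bf 20}, 253--255.

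\item Nadirashvili, N. (1997): Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 24}, 537--549.

\item Sauer, T., Yorke, J.A. and Casdagli, M. (1991): Embedology. {\it J. Statist. Phys.} {\bf 65}, 579--616.

\item Stroock, D.W. and Varadhan, S.R.S. (1979): {\it Multidimensional Diffusion Processes}. Springer, Berlin.

\item Weinreb, C., Wolock, S., Tusi, B.K., Socolovsky, M. and Klein, A.M. (2018): Fundamental limits on dynamic inference from single-cell snapshots. {\it Proc. Natl. Acad. Sci. USA} {\bf 115}, E2467--E2476.

\item Yu, P. and Li, Q. (2026): On the identifiability of autonomous stochastic differential equations from time marginals. arXiv:2612.19814.

\end{list}

\end{document}
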